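\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\RePt}{\mathrm{Re}\,}
\newcommand{\disk}{\mathbb{D}}

\begin{document}

\title[Norm estimates for the Bergman projection]{Two-sided norm estimates for weighted Bergman projections by way of the beta integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Liu--Per\"al\"a--Zhou bounds for the $L^p$ norm of the Bergman projection with weight $(1-|z|^2)^{\alpha}$, for all $\alpha>-1$ and $1<p<\infty$. The lower bound comes from test functions $f$ for which $|P_\alpha f|$ is exactly a constant multiple of $|f|$. We compute their projections by averaging reproducing kernels along a diameter. No hypergeometric functions, interpolation or remainder estimates are needed.
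\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $dA$ be area measure on the open unit disk $\disk$, scaled to have total mass one. Fix $\alpha>-1$ and put
\[
dA_\alpha(z)=(1+\alpha)(1-|z|^2)^{\alpha}\,dA(z).
\]
We abbreviate $L^p(\disk,dA_\alpha)$ to $L^p_\alpha$, and write $A^p_\alpha$ for its subspace of analytic functions. The symbol $\|\cdot\|_{p,\alpha}$ stands both for the norm of $L^p_\alpha$ and for the norm of an operator on it. The Bergman projection of $f\in L^1_\alpha$ is
\[
P_\alpha f(z)=\int_{\disk}\frac{f(w)}{(1-z\bar w)^{2+\alpha}}\,dA_\alpha(w).
\]
The only fact about $P_\alpha$ that we take for granted is that its restriction to $L^2_\alpha$ is the orthogonal projection onto $A^2_\alpha$; see \cite[Chapter 1]{HKZ}.

Our aim is a simple proof of the following theorem of Liu, Per\"al\"a and Zhou \cite{LPZ}.

\begin{theorem}\label{thm:main}
Let $\alpha>-1$, $1<p<\infty$ and $1/p+1/q=1$. Then
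\begin{equation}\label{eqn:main}
\frac{\Gamma(\frac{2+\alpha}{p})\Gamma(\frac{2+\alpha}{q})}{\Gamma^2(\frac{2+\alpha}{2})}
~\leq~\|P_\alpha\|_{p,\alpha}~\leq~
(1+\alpha)\frac{\Gamma(\frac{1+\alpha}{p})\Gamma(\frac{1+\alpha}{q})}{\Gamma^2(\frac{2+\alpha}{2})}.
\end{equation}
\end{theorem}

That the norm is finite goes back to Zaharjuta and Judovi\v c \cite{ZJ} and to Forelli and Rudin \cite{FR}. Its order of growth in $p$ was determined by Zhu \cite{Zhu}, and Dostani\'c \cite{Dos} gave explicit constants for $\alpha=0$. The unweighted case of the lower bound in \eqref{eqn:main} is due to Liu \cite{Liu}, who also treated the Siegel upper half-space \cite{Liu2}. It is conjectured in \cite{LPZ} that the lower bound is the true value. As $\alpha\to-1$ it tends to $\csc(\pi/p)$, which is the norm of the Riesz projection by the theorem of Hollenbeck and Verbitsky \cite{HV}.

The difficult half of the theorem is the lower bound. The arguments in \cite{Liu,Liu2,LPZ} all go through hypergeometric functions. In \cite{LPZ}, the projection of a test function is expanded in a series of such functions and split into a main term and two remainders. Controlling the remainders takes a Hausdorff--Young inequality, asymptotics of the coefficients, separate arguments for two ranges of $\alpha$, and interpolation at the value between them. The authors ask for an argument that handles all cases at once.

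We replace these steps by one exact identity. With $\beta=(2+\alpha)/2$ and $0\le t<\beta$,
\begin{equation}\label{eqn:identity}
P_\alpha\left[\Big(\frac{1+\bar z}{1-\bar z}\Big)^{t}\frac{1}{(1-z^2)^{\beta}}\right]
=\frac{\Gamma(\beta+t)\Gamma(\beta-t)}{\Gamma^2(\beta)}\,
\Big(\frac{1+z}{1-z}\Big)^{t}\frac{1}{(1-z^2)^{\beta}}.
\end{equation}
Thus $P_\alpha$ multiplies the modulus of the test function by a constant, and this constant is a lower bound for the norm whenever the function lies in $L^p_\alpha$. The identity holds because $(1-z^2)^{-\beta}$ is an average of reproducing kernels at points of $(-1,1)$, where $(1+z)/(1-z)$ is positive.

The singularity of our test functions at $z=1$ is modelled on the one in \cite{Liu,LPZ}; it is the added singularity at $z=-1$ that removes the remainders. Other sources of this choice are described in Section \ref{sec:remarks}. For the upper bound we claim no new method. We run the classical Schur test with the same weight as in \cite{LPZ}, and only replace the hypergeometric formulas of Euler and Gauss by the log-convexity of $\Gamma$.

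\section{Preliminaries}

\noindent All complex powers are principal. Throughout,
\[
\beta:=\frac{2+\alpha}{2},\qquad K_z(w):=(1-w\bar z)^{-2\beta},
\]
so that $P_\alpha f(z)=\int_{\disk} f\,\overline{K_z}\,dA_\alpha$. For each $z\in\disk$ the function $K_z$ is bounded, and $\overline{K_z(w)}=K_w(z)$. We use three standard formulas, valid for $a,b>0$ and $|\lambda|<1$:
\begin{gather}
B(a,b):=\int_0^1 v^{a-1}(1-v)^{b-1}\,dv=\frac{\Gamma(a)\Gamma(b)}{\Gamma(a+b)},\label{eqn:beta}\\
\Gamma(a)(1-\lambda)^{-a}=\sum_{k=0}^\infty\frac{\Gamma(k+a)}{k!}\lambda^k,\label{eqn:binom}\\
\Gamma^2\Big(\frac{a+b}{2}\Big)\leq\Gamma(a)\Gamma(b).\label{eqn:logconvex}
\end{gather}
The last is the Cauchy--Schwarz inequality for the integral defining $\Gamma$.

The three lemmas below are also classical. The first is a form of Euler's beta integral, often called Feynman's parameter formula.

\begin{lemma}\label{lem:euler}
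If $a,b>0$ and $\RePt X,\RePt Y>0$, then
\[
\int_0^1\frac{u^{a-1}(1-u)^{b-1}}{(uX+(1-u)Y)^{a+b}}\,du=\frac{B(a,b)}{X^{a}Y^{b}}.
\]
\end{lemma}

\begin{proof}
For $X,Y>0$, substitute $v=uX/(uX+(1-u)Y)$ in \eqref{eqn:beta}. Both sides are analytic in each of $X$ and $Y$ on the right half-plane, so the identity theorem gives the rest.
\end{proof}

\begin{lemma}\label{lem:kernel}
If $\varphi\in A^2_\alpha$ and $x\in\disk$, then $P_\alpha(\overline{\varphi}K_x)=\overline{\varphi(x)}\,K_x$.
\end{lemma}

\begin{proof}
For $z\in\disk$ the function $\varphi K_z$ lies in $A^2_\alpha$ and so is fixed by $P_\alpha$. Hence
\[
P_\alpha(\overline{\varphi}K_x)(z)=\overline{P_\alpha(\varphi K_z)(x)}
=\overline{\varphi(x)K_z(x)}=\overline{\varphi(x)}\,K_x(z).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:integrable}
If $a,b<2\beta$, then $|1-z|^{-a}|1+z|^{-b}$ belongs to $L^1_\alpha$.
\end{lemma}

\begin{proof}
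By symmetry it is enough to look near $z=1$. On the part of $\disk$ where $2^{-j-1}\le|1-z|<2^{-j}$, $j\geq1$, both $1-|z|$ and $|\arg z|$ are $O(2^{-j})$. This set therefore has $A_\alpha$-measure $O(2^{-j(2+\alpha)})$. It contributes $O(2^{-j(2\beta-a)})$ to the integral, which is summable in $j$.
\end{proof}

\section{The proof of Theorem \ref{thm:main}: the upper estimate}

\noindent We need a Forelli--Rudin estimate with an explicit constant (compare \cite{Liu,LPZ}).

\begin{proposition}\label{prop:FR}
If $c,d>0$ and $c+d=1+\alpha$, then for all $z\in\disk$,
\[
\int_{\disk}|K_z(w)|\,(1-|w|^2)^{-c}\,dA_\alpha(w)
\leq(1+\alpha)\frac{\Gamma(c)\Gamma(d)}{\Gamma^2(\beta)}\,(1-|z|^2)^{-c}.
\]
\end{proposition}

\begin{proof}
Write $|K_z(w)|=|(1-w\bar z)^{-\beta}|^2$ and expand by \eqref{eqn:binom}. The monomials are orthogonal on circles about the origin, and \eqref{eqn:beta} gives
\[
\int_{\disk}|w|^{2k}(1-|w|^2)^{-c}\,dA_\alpha(w)=(1+\alpha)\frac{k!\,\Gamma(d)}{\Gamma(k+1+d)}.
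\]
The integral in the statement is therefore
\[
(1+\alpha)\frac{\Gamma(d)}{\Gamma^2(\beta)}\sum_{k=0}^\infty
\frac{\Gamma^2(k+\beta)}{\Gamma(k+1+d)}\,\frac{|z|^{2k}}{k!}.
\]
Since $c+1+d=2\beta$, inequality \eqref{eqn:logconvex} gives $\Gamma^2(k+\beta)/\Gamma(k+1+d)\leq\Gamma(k+c)$. By \eqref{eqn:binom}, the series is at most $\Gamma(c)(1-|z|^2)^{-c}$.
\end{proof}

Now comes Schur's argument. Let $M$ be the right-hand member of \eqref{eqn:main}, and put $\omega(z):=(1-|z|^2)^{-(1+\alpha)/(pq)}$. Proposition \ref{prop:FR}, with $c=(1+\alpha)/p$ and then with $c=(1+\alpha)/q$, gives
\[
\int_{\disk}|K_z|\,\omega^q\,dA_\alpha\leq M\omega(z)^q,\qquad
\int_{\disk}|K_w|\,\omega^p\,dA_\alpha\leq M\omega(w)^p .
\]
For $f\in L^p_\alpha$, H\"older's inequality and the first of these yield
\[
|P_\alpha f(z)|^p\leq M^{p-1}\omega(z)^p\int_{\disk}|K_z(w)|\,\frac{|f(w)|^p}{\omega(w)^{p}}\,dA_\alpha(w).
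\]
Integrating in $z$ and using the second, we get $\|P_\alpha f\|_{p,\alpha}^p\leq M^p\|f\|_{p,\alpha}^p$. This is the upper estimate.

\section{The proof of Theorem \ref{thm:main}: the lower estimate}

\noindent Put
\[
\tau(z):=\frac{1+z}{1-z},\qquad h(z):=(1-z^2)^{-\beta}.
\]
As $1+z$ and $1-z$ have positive real part in $\disk$,
\begin{equation}\label{eqn:product}
\tau(z)^th(z)=(1-z)^{-(\beta+t)}(1+z)^{-(\beta-t)}.
\end{equation}
For $0\leq t<\beta$, Lemma \ref{lem:integrable} shows that $\tau^th\in L^1_\alpha$ and $\tau^t\in A^2_\alpha$. In this notation \eqref{eqn:identity} takes the following form.

\begin{proposition}\label{prop:identity}
For $0\leq t<\beta$,
\[
P_\alpha\big(\overline{\tau^t}\,h\big)=\frac{\Gamma(\beta+t)\Gamma(\beta-t)}{\Gamma^2(\beta)}\,\tau^th .
\]
\end{proposition}

\begin{proof}
Parametrize the diameter $(-1,1)$ by $x=2u-1$, $0<u<1$, and let $d\mu(u):=u^{\beta-1}(1-u)^{\beta-1}du$. Then
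\[
\tau(x)=\frac{u}{1-u},\qquad 1-xz=u(1-z)+(1-u)(1+z).
\]
So Lemma \ref{lem:euler}, with $a=\beta+t$, $b=\beta-t$, $X=1-z$ and $Y=1+z$, reads
\begin{equation}\label{eqn:average}
\int_0^1\tau(x)^tK_x(z)\,d\mu(u)=B(\beta+t,\beta-t)\,\tau(z)^th(z).
\end{equation}
The case $t=0$ says that $B(\beta,\beta)\,h=\int_0^1K_x\,d\mu(u)$. Multiply this by $\overline{\tau^t}$ and apply $P_\alpha$. Using in turn Fubini's theorem, Lemma \ref{lem:kernel} (note that $\tau(x)^t$ is real) and \eqref{eqn:average}, we obtain
\begin{align*}
B(\beta,\beta)\,P_\alpha\big(\overline{\tau^t}\,h\big)(z)
&=\int_0^1P_\alpha\big(\overline{\tau^t}K_x\big)(z)\,d\mu(u)\\
&=\int_0^1\tau(x)^tK_x(z)\,d\mu(u)
=B(\beta+t,\beta-t)\,\tau(z)^th(z).
\end{align*}
By \eqref{eqn:beta}, this is the asserted identity.

It remains to justify the use of Fubini's theorem. For $w\in\disk$ we have $\RePt[(1-w)(1+\bar w)]=1-|w|^2\geq0$, and hence
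\[
|1-xw|^2\geq u^2|1-w|^2+(1-u)^2|1+w|^2\geq\tfrac12\big(u|1-w|+(1-u)|1+w|\big)^2 .
\]
Lemma \ref{lem:euler}, with $a=b=\beta$, $X=|1-w|$ and $Y=|1+w|$, now gives
\[
\int_0^1|K_x(w)|\,d\mu(u)\leq2^\beta B(\beta,\beta)\,|h(w)|.
\]
Since $\tau^th\in L^1_\alpha$ and $K_z$ is bounded, the double integral converges absolutely.
\end{proof}

Suppose that $1<p<2$ and $0\leq t<2\beta/p-\beta$. Then $t<\beta$ and
\[
p(\beta-t)\leq p(\beta+t)<2\beta,
\]
so $\tau^th\in L^p_\alpha$ by \eqref{eqn:product} and Lemma \ref{lem:integrable}. The functions $\overline{\tau^t}\,h$ and $\tau^th$ have the same modulus, and Proposition \ref{prop:identity} gives
\[
\|P_\alpha\|_{p,\alpha}\geq\frac{\Gamma(\beta+t)\Gamma(\beta-t)}{\Gamma^2(\beta)}.
\]
As $t$ increases to $2\beta/p-\beta$, the right-hand side tends to $\Gamma(2\beta/p)\Gamma(2\beta/q)/\Gamma^2(\beta)$, the lower bound in \eqref{eqn:main}.

For $p=2$ this bound equals $1=\|P_\alpha\|_{2,\alpha}$. Finally, $P_\alpha$ is self-adjoint on $L^2_\alpha$, so duality gives $\|P_\alpha\|_{p,\alpha}=\|P_\alpha\|_{q,\alpha}$. The bound is symmetric in $p$ and $q$, so it also holds for $p>2$. Theorem \ref{thm:main} is proved. \qed

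\section{Further remarks on the lower bound}\label{sec:remarks}

\noindent Proposition \ref{prop:identity} says that $\tau^th$ is an eigenfunction of the Toeplitz operator $g\mapsto P_\alpha(\sigma g)$ with the unimodular symbol $\sigma=e^{-2it\arg\tau}$. This links it to two earlier ideas that guided the choice of test functions, although the proof depends on neither.

First, Toeplitz operators on $A^2_\alpha$ whose symbols depend only on $\arg\tau$ are diagonalized by a Mellin transform; see Grudsky, Karapetyants and Vasilevski \cite{GKV}, and also \cite{RV}. In our notation their generalized eigenfunctions are the functions $\tau^{iy}h$ with $y$ real, which just fail to lie in $A^2_\alpha$. For $p<2$ there is room in $A^p_\alpha$ for real exponents, and these give the lower bound.

Second, bounding the norm of a projection from below through the spectrum of such an operator is the method of Gohberg and Krupnik \cite{GK} for the Riesz projection. On the unit circle $\sigma$ is a step function with the values $e^{\pm i\pi t}$, which is the kind of symbol used there. At $\beta=1/2$ our eigenvalue becomes $\sec(\pi t)$, and at $t=1/p-1/2$ this is their constant $\csc(\pi/p)$.

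The present argument does not decide whether the lower bound in \eqref{eqn:main} is the exact norm.

\begin{thebibliography}{99}

\bibitem{Dos} M. R. Dostani\'c, \emph{Two sided norm estimate of the Bergman projection on $L^p$ spaces}, Czechoslovak Math. J. \textbf{58} (2008), 569--575.

\bibitem{FR} F. Forelli and W. Rudin, \emph{Projections on spaces of holomorphic functions in balls}, Indiana Univ. Math. J. \textbf{24} (1974), 593--602.

\bibitem{GK} I. Gohberg and N. Krupnik, \emph{Norm of the Hilbert transformation in the $L_p$ space}, Funct. Anal. Appl. \textbf{2} (1968), 180--181.

\bibitem{GKV} S. Grudsky, A. Karapetyants and N. Vasilevski, \emph{Dynamics of properties of Toeplitz operators on the upper half-plane: hyperbolic case}, Bol. Soc. Mat. Mexicana (3) \textbf{10} (2004), 119--138.

\bibitem{HKZ} H. Hedenmalm, B. Korenblum and K. Zhu, \emph{Theory of Bergman Spaces}, Graduate Texts in Mathematics 199, Springer, New York, 2000.

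\bibitem{HV} B. Hollenbeck and I. E. Verbitsky, \emph{Best constants for the Riesz projection}, J. Funct. Anal. \textbf{175} (2000), 370--392.

\bibitem{Liu} C. Liu, \emph{Sharp Forelli--Rudin estimates and the norm of the Bergman projection}, J. Funct. Anal. \textbf{268} (2015), 255--277.

\bibitem{Liu2} C. Liu, \emph{Norm estimates for the Bergman and Cauchy--Szeg\"o projections over the Siegel upper half-space}, arXiv:1701.01979.

\bibitem{LPZ} C. Liu, A. Per\"al\"a and L. Zhou, \emph{Two-sided norm estimates for Bergman-type projections with an asymptotically sharp lower bound}, Rev. Mat. Iberoam. \textbf{34} (2018), 1427--1441; arXiv:1701.01988.

\bibitem{RV} G. Rozenblum and N. Vasilevski, \emph{Commutative algebras of Toeplitz operators on the Bergman space revisited: Spectral theorem approach}, arXiv:2203.04170.

\bibitem{ZJ} V. P. Zaharjuta and V. I. Judovi\v c, \emph{The general form of a linear functional in $H_p'$}, Uspekhi Mat. Nauk \textbf{19} (1964), no. 2, 139--142.

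\bibitem{Zhu} K. Zhu, \emph{A sharp norm estimate of the Bergman projection on $L^p$ spaces}, Contemp. Math. \textbf{404} (2006), 199--205.

\end{thebibliography}

\end{document}
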